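\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Erasure Codes for Distributed Full Recovery from a Nearly Linear Number of Random Fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies how many randomly drawn code fragments are needed so that $k$ nodes can each recover a different one of $k$ data fragments. The Treeplication code of Gandelman and Cassuto does so under three rules: only $k$ nodes take part, each sends at most one message, and that message is its stored fragment. Treeplication needs $\frac12k\ln k-O(k)$ fragments or more. We construct an XOR code that keeps all three rules and needs only $O(k\log\log\log k)$. We then prove that no XOR code that keeps them works with $O(k)$ fragments: $\Omega(k\log\log^*k)$ are necessary. If any one rule is dropped, $O(k)$ fragments suffice, with a communication cost that is optimal up to a constant factor.
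\end{abstract}

\section{Introduction}
A storage system that feeds a parallel computation must deliver the $k$ fragments of a data unit to $k$ different machines, using whichever nodes happen to be available. Gandelman and Cassuto~\cite{GC} named this task \emph{distributed full recovery}, and modeled the $n$ available nodes as holding a random multiset of code fragments. Replication performs the task without communication, but it is a coupon collector and needs about $k\ln k$ nodes. A good erasure code needs about $k$ nodes, but its decoding may move many fragments between them.

The Treeplication code of~\cite{GC} lies between these extremes. Its code fragments are the exclusive-ors (XORs) of the data fragments under the vertices of a binary tree. For $k=8,16,32$, replication was found there to need at least 60\% more nodes than Treeplication. Every decodable Treeplication multiset can be recovered under the following rules.
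\begin{itemize}
\item[R1.] No node takes part other than the $k$ recovering nodes.
\item[R2.] Each node sends at most one message.
\item[R3.] A message is the code fragment stored by its sender.
\end{itemize}
Such a recovery takes one round and at most $k-1$ messages. The conclusion of~\cite{GC} asks for structures more general than a binary tree that retain the capabilities of Treeplication. The objective of this paper is to find out how far $n$ can be lowered by \emph{any} XOR code that retains R1--R3.

In Section~\ref{sec:tree} we characterize recovery under these rules, and observe that Treeplication can save at most a factor of about two over replication. Our results then come in three parts, summarized in Table~\ref{tab:summary}. The first part (Section~\ref{sec:code}) constructs a code with $n=O(k\log\log\log k)$. The second part (Section~\ref{sec:lower}) answers the natural next question, whether $n=O(k)$ is possible, in the negative. It shows that $n=\Omega(k\log\log^*k)$ for every code, where $\log^*k$ is the number of times $\ln$ must be applied to $k$ to reach a value at most $1$. The third part (Section~\ref{sec:relax}) shows that this impossibility needs all three rules. With any two of them $n=O(k)$ is enough, and the least expected number of messages is $\Theta(ke^{-n/k})$ for $n/k$ between a constant and $\frac12\ln k$. The bounds of the first two parts do not match. All the results are asymptotic, and we claim no gain at the small values of $k$ considered in~\cite{GC}.

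\begin{table}[htbp]
\caption{Number of available nodes needed for distributed full recovery.}
\centering
\begin{tabular}{|l|c|l|}
\hline
Code & Rules & $n$\\
\hline
Replication & R1--R3 & $(1+o(1))k\ln k$\\
Treeplication, any selection distribution & R1--R3 & at least $\frac12k\ln k-O(k)$ (Proposition~\ref{prop:treep})\\
New code & R1--R3 & $O(k\log\log\log k)$ (Theorem~\ref{th:upper})\\
Every XOR code & R1--R3 & $\Omega(k\log\log^*k)$ (Theorem~\ref{th:lower})\\
New code & any two & $O(k)$ (Theorem~\ref{th:relax})\\
\hline
\end{tabular}
\label{tab:summary}
\end{table}

We know of no earlier improvement on Treeplication under its own rules. When decoding is unrestricted, $(1+\epsilon)k$ fragments are known to suffice, for example with fountain codes~\cite{LT,Raptor}. Repairable fountain codes~\cite{AD} add locality for single symbols, but do not limit the uploads of a node during full recovery. Hierarchies of groups, in which larger groups absorb the failures of smaller ones, appear in~\cite{DB,EL}, and our constructions follow that plan. We also borrow disjoint recovery sets from batch codes~\cite{IKOS}, component codes on a graph of large girth from Tanner~\cite{Tanner}, and small families of colorings from color-coding~\cite{AYZ}. The traps in our lower bound are relatives of stopping sets~\cite{Di}.

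\subsection{The random-multiset model}
The data fragments are $f_1,\ldots,f_k$, and we call their indices \emph{points}. For a nonempty $S\subseteq[k]$ the code fragment $f_S$ is $\bigoplus_{x\in S}f_x$, and we identify it with $S$. A \emph{code} is a probability distribution on these sets. Each of the $n$ available nodes stores an independent draw, and all nodes know which sets were drawn. In a distributed full recovery, $k$ distinct nodes each compute a different data fragment. A message has the size of one fragment and has one recipient.

A variant in~\cite{GC} prescribes the number of draws from each tree layer. For general codes the draws must be identically distributed, since otherwise node $x$ could simply be told to store $f_x$. Proposition~\ref{prop:treep} covers Treeplication in both variants. Throughout, ``large'' means larger than an absolute constant.

\section{Recovery along a Forest}\label{sec:tree}
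We first translate the rules into a property of set families. In a rooted forest, the \emph{descendant set} of a vertex consists of the vertex and all vertices below it.

\begin{defn}
A family $\omega$ of sets \textbf{solves} $U\subseteq[k]$ if there is a rooted forest on the vertex set $U$ whose descendant sets all belong to $\omega$.
\end{defn}
Two facts follow at once, and we use them without further mention. A disjoint union of solved sets is solved. If $S\in\omega$ and $S\setminus\{x\}$ is solved for some $x\in S$, then $S$ is solved.

\begin{lemma}\label{lem:forest}
Recovery under R1--R3 is possible if and only if the drawn sets solve $[k]$. It then takes at most $k-1$ messages.
\end{lemma}
\begin{IEEEproof}
Given a forest, assign to each $x$ a node storing its descendant set, and let this node send its fragment to the node of the parent of $x$. Then $f_x$ is the XOR of what the node of $x$ stores and receives.

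Conversely, let $g$ be the vector of the $k$ fragments stored by the recovering nodes. By linearity, each $f_x$ is an XOR of fragments seen by its node. Hence $f=\Gamma g$ for an invertible binary matrix $\Gamma$ with at most two ones per column. View a column as an edge on $\{0\}\cup[k]$ that joins the rows of its two ones, or joins the row of its only one to $0$. Independent columns contain no cycle, so the edges form a spanning tree. Root it at $0$, and let $g_x$ be the fragment of the edge above $x$. Row $x$ says that $f_x$ is the XOR of $g_x$ and the $g_y$ of the children $y$ of $x$. By induction from the leaves, $g_x$ is the fragment of the descendant set of $x$.
\end{IEEEproof}

The next proposition gives the baseline to be improved.

\begin{proposition}\label{prop:treep}
Under any selection distribution, Treeplication needs $n\ge\frac12k\ln k-O(k)$ to be decodable with probability at least $1/2$.
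\end{proposition}
\begin{IEEEproof}
A non-leaf code fragment contains both or neither of two sibling leaves. Decoding therefore requires a leaf from each of the $k/2$ sibling pairs. Let $p_j$ be the probability that a draw is a leaf of pair $j$. The numbers of draws in the pairs are negatively associated~\cite{DR}, so all pairs are hit with probability at most
\[
\prod_j\bigl(1-(1-p_j)^n\bigr)\le\exp\Bigl(-\tfrac k2(1-2/k)^n\Bigr),
\]
where we used convexity and $\sum_jp_j\le1$. The same holds when a prescribed number of the $n$ draws come from the leaf layer. The claim follows.
\end{IEEEproof}

We describe our codes by nonnegative \emph{weights} $\mu(S)$. A \emph{sample} contains each $S$ a Poisson number of times with mean $\mu(S)$, independently, so $S$ is missing with probability $e^{-\mu(S)}$. Suppose that $k$ is large, $n\le k\ln k$, and the total weight is at most $n-k$. By the Chernoff bound the sample has more than $n$ members with probability at most $k^{-2}$. Otherwise it can be taken to be part of $n$ draws from the normalized weights.

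Both constructions tile $[k]$ with copies of a set of at most $k^{2/3}$ points. The singletons of the leftover points get weight $3\ln k$. This adds $o(k)$ to the total weight and at most $k^{-2}$ to the failure probability. Both constructions also use the following lines. For a prime $q\ge3t$, let $\cL(q,t)$ consist of the $3tq^2$ lines of $\F_q^3$ with directions $(1,s,s^2)$, $0\le s<3t$.

\begin{lemma}\label{lem:lines}
For any list $u_1,u_2,\ldots$ of at most $t$ elements of $\F_q^3$, with repetitions allowed, there are lines $L_i\ni u_i$ in $\cL(q,t)$ such that the sets $L_i\setminus\{u_i\}$ are pairwise disjoint and contain no $u_j$.
\end{lemma}
\begin{IEEEproof}
Choose the lines in order. Each $u_j\ne u_i$ rules out at most one of the $3t$ lines through $u_i$. An earlier line through $u_i$ rules out only itself. An earlier line that avoids $u_i$ spans a plane with $u_i$, and rules out at most two lines, because any three of the directions are linearly independent. Fewer than $3t$ lines are ruled out in all.
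\end{IEEEproof}

\section{A Code with $O(k\log\log\log k)$ Fragments}\label{sec:code}
Every singleton gets the same weight $a$. The rest of the code is built in rounds. Each round raises the reliability exponent to a fixed power and multiplies the non-singleton weight per point by about six. That weight starts out exponentially small in $a$, so a number of rounds proportional to $a$ is affordable.

\begin{defn}
An \textbf{$(\ell,\sigma)$-design} is a set $V$ with $2\le|V|\le e^{\sqrt\ell}$, together with weights on its subsets of total at most $\sigma|V|$, that has the following property. With probability at least $1-e^{-\ell}$, a sample of these weights and an independent sample of the singletons together solve $V\setminus Z$ for every $Z\subseteq V$ with $|Z|\le2$. When this happens we call $V$ \textbf{sound}.
\end{defn}

\begin{lemma}\label{lem:base}
For every large integer $\ell$ there is an $(\ell,1/\ell)$-design with $a=O(\ln\ell)$.
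\end{lemma}
\begin{IEEEproof}
Take a prime $q\in[\ell^4,2\ell^4]$, $V=\F_q^3$ and $a=3\ln q+2$. Give weight $2\ell$ to each line of $\cL(q,\ell+2)$. The weight per point is $6\ell(\ell+2)/q\le1/\ell$. More than $\ell$ singletons are missing with probability at most $(q^3e^{-a})^\ell=e^{-2\ell}$, and some line is missing with probability at most $q^3e^{-2\ell}$. These sum to at most $e^{-\ell}$.

If neither happens, apply Lemma~\ref{lem:lines} to the points of $Z$ and the points with missing singletons. The lines of the latter points outside $Z$ are disjoint, avoid $Z$, and are solved. All remaining points have their singletons.
\end{IEEEproof}

\subsection{Regions in a graph of large girth}
Fix a large $\ell$ and an integer $b$ with $2\le b\le e^{\sqrt\ell}$, and put
\[
r=\lceil\ell^{1/8}\rceil,\qquad h=\lceil\log_2r\rceil+1 .
\]
We need a set $P$ of points and a family of $b$-subsets of $P$, called \emph{blocks}. The blocks have colors in $\mathbb Z_6$, each color class partitions $P$, and the point--block incidence graph has girth at least $40h$.

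To obtain them we use the theorem of Erd\H{o}s and Sachs~\cite{ES}: for $D,g\ge3$ there is a $D$-regular graph of girth at least $g$ with at most $D^g$ vertices. Take $D=6b$ and $g=40h$, and pass to the bipartite double cover. Split each vertex on one side into $b$ points of degree $6$, and each vertex on the other side into $6$ blocks of degree $b$. Finally, replace each vertex $v$ by six vertices $(v,s)$, $s\in\mathbb Z_6$. If the blocks of $y$ are $B_0,\ldots,B_5$, join $(y,s)$ to $(B_e,s+e)$, and give $(B,s)$ the color $s$. None of these operations lowers the girth, and $\ln|P|=O(h\sqrt\ell)$.

Next fix a family $\Phi$ of functions $P\to\{1,\ldots,5\}$ such that any prescription of values at $r^3$ or fewer points is met by some member. By a union bound, $\lceil5^{r^3}r^3\ln(6|P|)\rceil$ random functions have this property with positive probability. Thus we may take $\ln|\Phi|=O(r^3)$. If $y\in B$, we say that $\phi$ \emph{leads} from $B$ through $y$ to the block of $y$ whose color is that of $B$ plus $\phi(y)$.

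\begin{defn}
For $\phi\in\Phi$, a block $B$, a point $x\in B$ and $1\le j\le h$, the \textbf{region} $S_\phi(x,B,j)$ with \textbf{top} $x$ and \textbf{height} $j$ is defined by $S_\phi(x,B,1)=B$ and
\[
S_\phi(x,B,j)=\{x\}\cup\bigcup_{y\in B\setminus\{x\}}S_\phi(y,B_y,j-1),
\]
where $\phi$ leads from $B$ through $y$ to $B_y$. The regions in the union are its \textbf{branches}.
\end{defn}
By the girth, the blocks used in a region $S$ form a tree with $j$ layers, and any other block meets $S$ in at most one point. Suppose now that each block carries a design. Two facts follow.
\begin{itemize}
\item[(a)] If the blocks of $S$ are sound, then $S$ is solved, and so is $S$ with one branch removed. Indeed, each of these sets is a disjoint union of blocks that have lost at most one point each.
\item[(b)] If all blocks of color $0$ are sound, then $P\setminus S$ is solved. Indeed, each such block lies in $S$ or loses at most one point to $S$.
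\end{itemize}

The next lemma encloses a small set of bad blocks in regions.

\begin{lemma}\label{lem:enclose}
Let $Z\subseteq P$ with $|Z|\le2$, and let $F$ be a set of at most $r$ blocks that includes every block meeting $Z$. There are pairwise disjoint regions of height $h$ that avoid $Z$, have no block of $F$ in their last layers, and have a union $Y$ with the following properties. Each color-$0$ block in $F$ lies in $Y\cup Z$. Every other color-$0$ block lies in $Y$ or has at most two points in $Y$.
\end{lemma}
\begin{IEEEproof}
\underline{Step 1: the neighborhood of $F$.} Put $\rho=2h+2$. In the incidence graph, let $H$ be the union of the paths of length at most $\rho$ that start in $F$. Let $K\subseteq H$ be the union of the paths of length at most $2\rho$ with both ends in $F$, including those of length zero. By the girth, $K$ has at most $r^2(2\rho+1)\le r^3$ vertices. A vertex at distance less than $\rho$ from $F$ has all its edges in $H$. By parity this applies to every point of $H$.

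If two paths from $F$ of length at most $\rho$ reach the same vertex, and they do not end with the same edge, then they combine into a path of $K$. Each vertex of $K$ is reached by such a path inside $K$. Hence these paths enter vertices of $K$ only by edges of $K$, and enter each other vertex by a unique edge. It follows that $H$ is $K$ with pendant trees attached.

\underline{Step 2: cutting the cycles.} We claim that every subgraph of $K$ can be made a forest by cutting edges so that the following holds. Call a block \emph{cut} if it lies on a cut edge. Then each cut block lies on exactly one cut edge, and no point is adjacent to two cut blocks.

We use induction on the number of vertices. A vertex of degree at most one can be removed and then put back without a new cut. If all degrees are at least two, then some path has six consecutive vertices of degree two. Otherwise the non-backtracking walks from a vertex would branch at least once in every six steps. The $2^{3h}>r^3$ or more walks of length $18h$ would then have distinct ends, by the girth, which is impossible. So there are five consecutive vertices of degree two of the form block, point, block, point, block. Remove them, apply induction, put them back, and cut one edge of the middle block. This proves the claim.

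Apply the claim to $K$. Then $H$ becomes a forest, and each point of $H$ still lies in at most one cut block. Root each component at a vertex of $K$.

\underline{Step 3: choosing $\phi$.} Let the \emph{load} of a vertex be the number of blocks of $F$ in its descendant set. Consider a point $y\notin Z$ of $K$. Of its six blocks, at most one is its parent, at most one is cut, and at most two meet $Z$. So $y$ has at least two children that are uncut and avoid $Z$. Let $C(y)$ be one of these with least load. Choose $\phi\in\Phi$ that leads from the parent of $y$ through $y$ to $C(y)$, for all such $y$ that have a parent.

For a point $y$ of $H$ outside $K$, let $C(y)$ be the block to which $\phi$ leads from the parent of $y$. This block is a child of $y$ outside $K$, so it is uncut, avoids $Z$ and has load zero. In both cases the load of $C(y)$ is at most half the load of $y$.

For a point $x\notin Z$ in a block of $F$, put $S(x)=S_\phi(x,C(x),h)$. Its blocks are uncut and within distance $2h<\rho$ of $F$, so all their edges are in the forest. Thus $S(x)$ is a subtree of the forest hanging from $x$, and it avoids $Z$. Its last-layer blocks have load at most $r/2^h<1$, so they are not in $F$.

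\underline{Step 4: choosing the regions.} Go through the points $x\notin Z$ of the color-$0$ blocks of $F$, ancestors first. Choose $S(x)$ whenever $x$ is not yet covered. If $S(x)$ met an earlier region, the top of that region would be an ancestor of $x$, and $x$ would already be covered. So the chosen regions are disjoint, and they cover the required points.

Let $B\notin F$ have color $0$ and not be a block of a chosen region, and let $y\in B\cap Y$. The point $y$ is not the top of a chosen region, so its parent is a block of its region and differs from $B$. Hence $y$ is the parent of $B$, or is joined to $B$ by a cut edge. There are at most two such points.
\end{IEEEproof}

\subsection{Amplifying a design}
Storing the regions themselves would be too expensive. We instead store each region across many copies of $P$ at once. The difficulty is to keep the resulting sets nested, and subcubes take care of this.

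\begin{lemma}\label{lem:amplify}
For large $\ell$, an $(\ell,\sigma)$-design yields an $(\ell',6\sigma+1/\ell)$-design with $\ell'=\ell^{11/10}$ and the same $a$.
\end{lemma}
\begin{IEEEproof}
\underline{The construction.} Let $b$ be the size of the given design, and take $P$ and $\Phi$ as above. Put
\[
q=\lceil12h\,4^r|\Phi|\,\ell\ell'\rceil,\qquad V'=P\times[q]^{2r}.
\]
We call $P\times\{i\}$ \emph{copy} $i$. Each block of each copy carries the given design, with its own independent sample and with the singletons shared. This costs $6\sigma$ per point.

A \emph{subcube} of $[q]^{2r}$ is obtained by fixing some coordinates and leaving the others free. We give additional weight $2\ell'$ to each set $S\times I$, where $S$ is a region and $I$ is a subcube with at least one free coordinate. There are at most $6h|P||\Phi|\cdot4^rq^{2r-1}$ such sets, so they cost at most $1/\ell$ per point. Also
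\[
\ln|V'|=O(h\sqrt\ell+r^4)=O(\sqrt\ell\ln\ell)\le\sqrt{\ell'} .
\]

\underline{The failure probability.} Some new set is missing with probability at most $|V'|e^{-2\ell'}$. If more than $r-12$ blocks are unsound, then at least $r/7$ blocks of one color are unsound. Blocks of one color are disjoint and so fail independently. This event therefore has probability at most $6(|V'|e^{-\ell})^{r/7}\le e^{-2\ell'}$. The two probabilities sum to at most $e^{-\ell'}$. We assume that neither event occurs, and show that $V'\setminus Z$ is solved whenever $|Z|\le2$.

\underline{The recovery.} \emph{Mark} the unsound blocks and the blocks that meet $Z$. At most $r$ blocks are marked. Call a copy \emph{troubled} if it has a marked block. Some set of at most $r-1$ coordinates distinguishes all the troubled copies, since each new coordinate can be chosen to split a class of copies not yet distinguished. Assign to each marked block its own coordinate outside this set.

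In each troubled copy $i_0$, apply Lemma~\ref{lem:enclose} to its marked blocks and its points of $Z$. The points of this copy outside $Y\cup Z$ form a disjoint union of sound blocks that have lost at most two points each, so they are solved. For a region $S$ of copy $i_0$, let $I(S)$ be the subcube through $i_0$ whose free coordinates are those of the marked blocks of $S$. Disjoint regions of this copy have subcubes that meet only in $i_0$. Subcubes belonging to different troubled copies are disjoint, and $I(S)$ contains no troubled copy other than $i_0$.

Thus the sets $S\times I(S)$ of the chosen regions are disjoint and avoid $Z$, and an untroubled copy meets at most one of them. The rest of an untroubled copy is solved, by (b) or directly by its color-$0$ blocks.

It remains to solve $S\times I(S)$ when $S$ has no marked block in its last layer. We use induction on the height. If $S$ has no marked block, then $I(S)=\{i_0\}$ and (a) applies. Otherwise $S$ has height at least two, and $S\times I(S)$ is in the sample. Let $x$ be the top of $S$. After $(x,i_0)$ is removed, the set is the disjoint union of two kinds of pieces.
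\begin{itemize}
\item The sets $S_y\times I(S_y)$ for the branches $S_y$ of $S$. These are solved by induction.
\item For each $i\in I(S)\setminus\{i_0\}$, what is left in copy $i$. At most one $I(S_y)$ contains $i$, so this is $S$ or $S$ with one branch removed. Copy $i$ is untroubled, so (a) applies.
\end{itemize}
Hence $S\times I(S)$ is solved.
\end{IEEEproof}

\begin{theorem}\label{th:upper}
For every large $k$ there is a code for which $n=O(k\log\log\log k)$ nodes allow recovery under R1--R3 with probability at least $1-1/k$.
\end{theorem}
\begin{IEEEproof}
Let $m=\lceil11\ln\ln\ln k\rceil$. Start from Lemma~\ref{lem:base} with $\ell=6^m$, so that $a=O(m)$. Apply Lemma~\ref{lem:amplify} until $\ell\ge3\ln k$ for the first time. Since $11\ln1.1>1$, this takes at most $m$ rounds, and the final design has $\sigma\le2$. Its exponent $\ell$ is at most $(3\ln k)^{1.1}$, so it has at most $e^{\sqrt\ell}\le k^{2/3}$ points. Tile $[k]$ with it. The total weight is $O(mk)$, and some tile is unsound with probability at most $k^{-2}$. Lemma~\ref{lem:forest} and the remarks on samples in Section~\ref{sec:tree} complete the proof.
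\end{IEEEproof}

\section{A Superlinear Lower Bound}\label{sec:lower}
We now show that no code reaches $n=O(k)$. A large stored set is useful only if it can be solved from the inside. We pass repeatedly to much smaller useful sets, and show that each passage uses up part of a limited supply of point--set incidences.

Fix a list $\cF$ of $ck$ nonempty subsets of $[k]$, where $c$ is a positive integer, ordered by nondecreasing size. Its \emph{entries} are regarded as distinct even when they are equal as sets. The following notions depend on a sublist $\omega\subseteq\cF$.

\begin{defn}
A set $T$ is \textbf{usable} if $\omega$ solves $T\setminus\{x\}$ for some $x\in T$. Let $M$ be a positive integer. For a usable entry $S$, the set $W_M(S)$ of \textbf{$M$-weak points} consists of those $x\in S$ that lie in fewer than $M$ usable entries $T\subseteq S$ preceding $S$. For an entry that is not usable, $W_M(S)=\emptyset$. A nonempty $Q\subseteq U$ is an \textbf{$M$-trap of $U$} if at most $M$ usable entries $T\subseteq U$ satisfy $|T\cap Q|=1$.
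\end{defn}
A usable entry need not belong to $\omega$. Usability is preserved when $\omega$ grows, and the usability of an entry depends only on earlier entries. Every descendant set of a solving forest is usable.

The first lemma says that a set has few weak points.

\begin{lemma}\label{lem:weak}
If $\omega$ contains each entry independently with probability $p\le1/2$, then $\E|W_M(S)|^2\le16^M$ for every entry $S$.
\end{lemma}
\begin{IEEEproof}
Call an entry \emph{inner} if it is contained in $S$ and precedes $S$. Consider a triple $(\omega,x,y)$ with $x,y\in W_M(S)$. Let $\cA$ consist of the inner entries that are usable in $\omega$ and contain $x$ or $y$, so $|\cA|<2M$. Put $\omega'=\omega\setminus\cA$. Since $p\le1/2$, we have $\Pr(\omega)\le\Pr(\omega')$.

Call a point of $S$ \emph{bare} if it lies in no inner entry that belongs to $\omega'$ and is usable in $\omega'$. Both $x$ and $y$ are bare. Take a forest in $\omega$ on all but one point of $S$. A vertex whose descendant set avoids $x$ and $y$ keeps its whole subtree in $\omega'$, and so is not bare. The descendant sets of the other vertices are distinct members of $\cA$. Hence at most $2M$ points are bare, and $\omega'$ leaves at most $(2M)^2\le4^M$ choices for $(x,y)$.

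Given $\omega'$, $x$ and $y$, we can rebuild $\omega$ in list order from $2M$ further bits. The part already rebuilt determines whether the next entry is in $\cA$. If it is, one bit tells whether it is in $\omega$. So each $\omega'$ arises from at most $16^M$ triples, and summing $\Pr(\omega)$ over all triples gives the bound.
\end{IEEEproof}

The second lemma says that a set with many traps is fragile.

\begin{lemma}\label{lem:traps}
Suppose that $U$ has $N$ disjoint $M$-traps in $\omega$. Obtain $\omega^-$ by deleting each entry of $\omega$ independently with probability at least $\delta$. Then
\[
N\cdot\Pr(U\text{ is usable in }\omega^-)\le(M+1)\delta^{-M}.
\]
\end{lemma}
\begin{IEEEproof}
Let $\cA_i$ be the family of at most $M$ entries counted in the definition of the $i$-th trap. Suppose that $\omega^-$ solves $U\setminus\{x\}$. Each trap avoiding $x$ has a point with no other point of that trap below it in the forest. Its descendant set lies in $\cA_i\cap\omega^-$, and distinct traps give distinct entries.

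Therefore, if $U$ is usable in $\omega^-$, then for each $i$ the following event $G_i$ occurs: at most $M+1$ of the families are disjoint from $\omega^-\setminus\cA_i$. The event $\cA_i\cap\omega^-=\emptyset$ is independent of $G_i$ and has probability at least $\delta^M$. These two events occur together for at most $M+1$ values of $i$ at a time. Hence $\delta^M\sum_i\Pr(G_i)\le M+1$.
\end{IEEEproof}

The third lemma connects the two notions.

\begin{lemma}\label{lem:peel}
Let $\emptyset\ne X\subseteq U$ and let $A$ be a positive integer. If fewer than $A|X|$ entries $T\subseteq U$ have $W_A(T)\cap X\ne\emptyset$, then $X$ contains an $A|X|$-trap of $U$.
\end{lemma}
\begin{IEEEproof}
Start with $Q=X$. While some $x\in Q$ has at least $A$ usable entries $T\subseteq U$ with $T\cap Q=\{x\}$, charge the first $A$ of them and remove $x$ from $Q$. If $T$ is charged, then every usable subset of $T$ containing $x$ also meets $Q$ in $\{x\}$, so $x\in W_A(T)$. No entry is charged twice, because a charged entry is afterwards disjoint from $Q$. By the hypothesis, the process stops before $Q$ is empty. At that time fewer than $A|Q|$ usable entries in $U$ meet $Q$ exactly once.
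\end{IEEEproof}

\begin{proposition}\label{prop:lower}
If a sublist that contains each entry of $\cF$ independently with probability $1/3$ solves $[k]$ with probability at least $1/3$, then $\log^*k\le148\cdot16^{4c}$.
\end{proposition}
\begin{IEEEproof}
Put $A=4c$ and $m=37\cdot16^A$, and suppose that $\log^*k>4m$. Set $s_m=m$, and for $j=m,\ldots,1$ set
\[
M_j=s_j^2,\qquad D_j=32^{M_j},\qquad L_j=AD_j,\qquad s_{j-1}=36mc\,D_j(L_j+1)(3m)^{L_j}.
\]
Then $s_{j-1}\le\exp\exp\exp s_j$, so $\log^*s_0\le4m$ and $k\ge s_0$.

Give the entries independent uniform labels in $[0,1]$. For $0\le j\le m$, let $\omega_j$ consist of the entries with label at most $\frac13+\frac j{6m}$. Given $\omega_j$, the list $\omega_{j-1}$ arises by independent deletions with probability at least $1/(3m)$. We write $W^j$ for weak points in $\omega_j$. Independently, let $\cR_1,\ldots,\cR_m$ be random sublists, where $\cR_j$ contains each entry with probability $1/s_j$.

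\underline{Nested sets.} If $\omega_0$ solves $[k]$, put $U_0(x)=[k]$ for all $x$ and perform steps $j=1,\ldots,m$. Otherwise perform no steps. In step $j$, the \emph{candidates} of a surviving point $x$ are the entries that are usable in $\omega_j$, contain $x$, and lie in $U_{j-1}(x)$. The point is \emph{dropped} if it has fewer than $M_j$ candidates, or if none of its first $M_j$ candidates is in $\cR_j$. Otherwise $U_j(x)$ is its first candidate in $\cR_j$. Note that then $x\in W^j_{M_j}(U_j(x))$.

For points $x,y$ that survive step $j$, we have
\begin{equation}\label{eq:own}
x,y\in U_j(x)\cap U_j(y)\quad\Longrightarrow\quad U_i(x)=U_i(y)\ \text{ for all }i\le j .
\end{equation}
This follows by induction on $i$. If the two points share $U_{i-1}$, then $U_i(x)$ and $U_i(y)$ are candidates of both points, and each is the first one in $\cR_i$.

A \emph{cell} of step $j$ is a class of survivors with the same entry $U_j$. By~\eqref{eq:own}, its points also share $U_{j-1}$. A cell is \emph{regular} if it has at most $D_j$ points and contains no $L_j$-trap of its set $U_{j-1}$ in $\omega_j$.

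\underline{Most points lie in regular cells.} The points that are dropped in step $j$, or lie in an irregular cell of that step, are of three kinds.
\begin{enumerate}
\item Points dropped despite having at least $M_j$ candidates. Their expected number is at most $k(1-1/s_j)^{M_j}\le ke^{-s_j}$.
\item Points in cells larger than $D_j$. There are at most $\sum_S|W^j_{M_j}(S)|^2/D_j$ of them. By Lemma~\ref{lem:weak} the expectation is at most $ck2^{-M_j}$.
\item Points with fewer than $M_j$ candidates, and points in cells of size at most $D_j$ that contain a trap. A point of the former type is itself an $L_j$-trap of its set $U_{j-1}$. So the number of these points is at most $D_j\sum_UN(U)$, where $N(U)$ is the largest number of disjoint $L_j$-traps of $U$ in $\omega_j$. The sum is over the entries of $\cR_{j-1}$ that are usable in $\omega_{j-1}$. For $j=1$ it has only the term $U=[k]$, present when this set is usable in $\omega_0$. By Lemma~\ref{lem:traps}, and by $1\le ck/s_0$ when $j=1$, the expectation is at most
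\[
D_j\,\frac{ck}{s_{j-1}}\,(L_j+1)(3m)^{L_j}.
\]
\end{enumerate}
Each of the three bounds is at most $k/(36m)$, so their sum over all steps is at most $k/12$. By Markov's inequality, the following event has probability at least $\frac13-\frac16=\frac16$: the list $\omega_0$ solves $[k]$, and in every step the regular cells cover at least $k/2$ points.

\underline{Each step uses up weak incidences.} Assume this event and fix $j$. Consider the pairs $(T,X)$ in which $X$ is a regular cell, $T$ is an entry contained in the set $U_{j-1}$ of $X$, and $W^j_A(T)$ meets $X$. By Lemma~\ref{lem:peel} there are at least $Ak/2=2ck$ pairs. By~\eqref{eq:own}, each entry $T$ is in at most one pair in which $T$ also lies in the set $U_j$ of $X$. The remaining pairs give at least $ck$ distinct pairs $(T,x)$ with
\[
x\in W^j_A(T),\qquad T\subseteq U_{j-1}(x),\qquad T\not\subseteq U_j(x).
\]
The sets $U_j(x)$ decrease with $j$, so a pair $(T,x)$ arises in at most one step. Consequently
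\begin{equation}\label{eq:demand}
\E\sum_{T\in\cF}\Bigl|\bigcup_{j=1}^mW^j_A(T)\Bigr|\ge\frac{mck}{6}.
\end{equation}
On the other hand, once $T$ is usable its set of weak points can only shrink. The union in~\eqref{eq:demand} is therefore one of its terms, and its size is at most $(\sum_j|W^j_A(T)|^2)^{1/2}$. By Lemma~\ref{lem:weak} and Jensen's inequality, the left side of~\eqref{eq:demand} is at most $ck\sqrt{m16^A}$. Thus $m\le36\cdot16^A$, which contradicts the choice of $m$.
\end{IEEEproof}

\begin{theorem}\label{th:lower}
If a code allows recovery under R1--R3 from $n$ nodes with probability at least $1/2$, then $n=\Omega(k\log\log^*k)$.
\end{theorem}
\begin{IEEEproof}
Clearly $n\ge k$. Let $c=\lceil4n/k\rceil$, draw a list of $ck$ sets from the code, and keep each with probability $1/3$. For large $k$, at least $n$ are kept with probability at least $2/3$. By Lemma~\ref{lem:forest}, the kept sets then solve $[k]$ with overall probability at least $1/3$. Some fixed list $\cF$ does at least this well, and Proposition~\ref{prop:lower} applies to it.
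\end{IEEEproof}

\section{Relaxed Recovery and Communication Cost}\label{sec:relax}
We finally drop one of the rules. Without R1, additional nodes may help. Without R2, a node may send its stored fragment to several nodes. Without R3, a node may send a function of what it stores and has received. One code serves in all three cases.

\begin{theorem}\label{th:relax}
There is a constant $c_0$ such that the following holds for large $k$ and $c_0k\le n\le\frac12k\ln k$. There is a code that allows recovery under any two of R1--R3 with probability at least $1-1/k$, using $O(ke^{-n/k})$ messages in expectation. With any code, every recovery procedure that succeeds with this probability uses at least $(1-o(1))ke^{-n/k}$ messages in expectation.
\end{theorem}
\begin{IEEEproof}
\underline{The lower bound.} Each data fragment whose singleton was not drawn requires a message to the node that recovers it. By convexity, the expected number of such fragments is at least $k(1-1/k)^n$. The failure event contributes at most $1$ to this expectation, and $ke^{-n/k}\ge\sqrt k$. The bound follows.

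\underline{The construction.} We define \emph{groups} $V_j$ of size $b_j\le e^{\ell_j/100}$, each sound with probability at least $1-e^{-\ell_j}$ in the sense given below. Let $\ell_0$ be a large constant. The group $V_0$ is one point whose singleton has weight $\ell_0$, and it is sound if the singleton is drawn. Given $V_j$, put
\[
r=\ell_{j+1}=\lfloor e^{\ell_j/100}\rfloor,\qquad t=rb_j+1,\qquad V_{j+1}=V_j\times\F_q^3,
\]
where $q$ is a prime in $[e^{\ell_j/25},2e^{\ell_j/25}]$. Each \emph{subgroup} $V_j\times\{u\}$ keeps the weights of $V_j$. We add weight $2r$ to each set $\{x\}\times L$ with $x\in V_j$ and $L\in\cL(q,t)$. This costs $6tr/q\le12e^{-\ell_j/100}$ per point, and $b_{j+1}\le e^{\ell_j/5}\le e^{\ell_{j+1}/100}$.

Call $V_{j+1}$ sound if all the new sets are drawn and at most $r$ subgroups are unsound. This fails with probability at most $b_{j+1}e^{-2r}+(q^3e^{-\ell_j})^r\le e^{-r}$.

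\underline{Recovery in a sound group.} We claim that, under the two retained rules, the nodes of a sound group can recover all its data fragments and also \emph{export} any one of them. To export a fragment means to send an outside node messages from which it can compute that fragment. The claim is clear for $V_0$.

For $V_{j+1}$, let $(x_0,u_0)$ be the point to be exported. Apply Lemma~\ref{lem:lines} to a list that contains $b_j$ occurrences of the index of each unsound subgroup, and one more occurrence of $u_0$. This gives each point $(x,u)$ of an unsound subgroup its own line $L$. The subgroups indexed by $L\setminus\{u\}$ are sound and serve no other line. They export their points $x$ to a node storing $\{x\}\times L$, which then recovers $(x,u)$. If subgroup $u_0$ is sound, it lies on none of these lines and exports $(x_0,u_0)$ itself. Otherwise we use the dropped rule.
\begin{itemize}
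\item Without R3, the node that recovers $(x_0,u_0)$ forwards the result.
\item Without R2, that node and all the nodes that sent to it send their stored fragments to the outside node.
\item Without R1, let $L$ be the spare line through $u_0$. A node storing $\{x_0\}\times L$ sends its fragment to the outside node, and the other subgroups on $L$ export their points $x_0$ to that node.
\end{itemize}
This proves the claim. The group $V_j$ has at most $2b_j$ distinct sets of positive weight, each is used by at most one node, and there are at most $b_j$ recipients. So recovering the group takes at most $2b_j^2$ messages.

\underline{The code and its cost.} Tile $[k]$ with the first $V_J$ that has $\ell_J\ge3\ln k$. Its size is at most $e^{\ell_{J-1}/5}\le k^{3/5}$. The total weight so far is at most $(\ell_0+1)k$. Put $c_0=\ell_0+2$, and give each singleton an \emph{extra} weight $n/k-c_0$. The extra draws are ignored in the definition of soundness. The total weight is now at most $n-k$. With probability at least $1-1/k$, the sample fits within the $n$ draws, the leftover singletons are present, and all tiles are sound. If this fails, no messages are sent.

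Otherwise, for each tiled point with no extra singleton, take the smallest sound group containing it. The maximal groups so taken are disjoint, and we recover each of them as above. All other points are read locally. A group of level $0$ costs nothing. A point selects its group of level $j\ge1$ only if it has no extra singleton and its group of level $j-1$ is unsound, and these two events are independent. The expected number of messages is thus at most
\[
k\,e^{c_0-n/k}\sum_{j\ge1}2b_j^2e^{-\ell_{j-1}}\le 2k\,e^{c_0-n/k}\sum_{j\ge0}e^{-3\ell_j/5}=O(ke^{-n/k}).
\]
\end{IEEEproof}

\section{Conclusion}
The recovery rules of Treeplication can be kept while the number of available nodes per data fragment falls from order $\log k$ to $O(\log\log\log k)$. This ratio cannot be made constant by any XOR code, although it can once any single rule is dropped. The exact order of the ratio, which lies between $\log\log^*k$ and $\log\log\log k$, remains open. It is also open whether codes over larger fields escape the lower bound, and whether similar gains are possible at practical values of $k$.

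\end{document}
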